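# Inverse stability of the persistent homology and Euler characteristic transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent homology transform (PHT) and the Euler characteristic transform (ECT) determine a tame shape in ℝ^d. We prove that they do so stably. For shapes of bounded complexity, the volume of the symmetric difference is at most a constant times the uniform distance between the transforms. For integrated distances the exponent is 1/d. Both exponents are optimal. For the PHT we also prove Lipschitz estimates in which only one shape is tame and the other is an arbitrary compact set. Inverse stability in the Hausdorff metric holds under a lower bound on the reach. Without that bound it fails, even for simplicial complexes with 16 vertices in ℝ³.

## 1. Introduction

### 1.1 The problem

Fix d ≥ 2 and a field k. Write S for the unit sphere in ℝ^d, B(x,r) for a closed ball, and d_H for the Hausdorff distance. H^q denotes Čech cohomology with coefficients in k.

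A *shape* is a nonempty compact set X ⊂ ℝ^d. For v ∈ S put

X(v,t) = {y ∈ X : y·v ≤ t}.

The PHT of X records the persistence modules t ↦ H^q(X(v,t)), separately for each v. The ECT records χ(X(v,t)).

*Tame* means definable in a fixed o-minimal expansion of the real field. A *tame family* is a definable family of shapes in the unit ball. Examples are the simplicial complexes with at most n vertices and the compact semialgebraic sets of bounded complexity.

Let P_v(X,Y) be the maximum over q of the interleaving distance between the modules of X and Y in direction v. For tame shapes this is the bottleneck distance between the usual persistence diagrams [CSGO]. For tame shapes also let

E_v(X,Y) = ∫ |χ(X(v,t)) − χ(Y(v,t))| dt.

We use four distances, with values in [0,∞]:

P_∞ = sup_v P_v,  P_1 = ∫_S P_v dv,  E_∞ = sup_v E_v,  E_1 = ∫_S E_v dv.

Wasserstein distances dominate the bottleneck distance, so our upper bounds on shape distances hold for them too.

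The *inverse stability problem* asks whether shapes with close transforms must be close, and at what rate.

### 1.2 Previous results

**Injectivity.** Turner, Mukherjee and Boyer [TMB] proved injectivity for complexes in dimensions 2 and 3. Ghrist, Levanger and Mai [GLM] and Curry, Mukherjee and Turner [CMT] proved it for all tame shapes, using Schapira's inversion formula [Sch]. Fu's uniqueness theorem for normal cycles [Fu] is closely related. These results need exact data and regularity of both shapes. See [OS] for a survey.

**Forward stability.** Upper bounds on distances between transforms appear in [ST, ACM, MB, GLMRW].

**Inverse estimates.**

- For convex sets both transforms reduce to the support function. Then P_∞ = d_H, and the exponent 1/d for the integrated distance is due to Vitale [Vit].
- In the plane, the ECT controls the perimeter [GF].
- Frosini and Landi [FL] proved inverse continuity for a class of generic plane curves, using two-parameter persistence. Their compactness argument gives no rate.
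- Takiwaki [Tak] proved an isometry theorem for the Radon transform of sheaves. It concerns a single interleaving over all of S × ℝ, which a direction-by-direction comparison does not supply.

Solomon, Wagner and Bendich [SWB] pointed out the lack of Lipschitz bounds for the inverse of the PHT, and introduced a different invariant that has them. To my knowledge, no general rate of inverse stability was known for the PHT or the ECT of nonconvex shapes.

### 1.3 New results

**Theorem A (two tame shapes).** For every tame family 𝓕 there is a constant C with the following property. Let X,Y ∈ 𝓕 and

D = min{P_∞, E_∞, P_1^{1/d}, E_1^{1/d}}.

(a) For every x, the set {r > 0 : χ(X∩B(x,r)) ≠ χ(Y∩B(x,r))} has measure at most CD.

(b) vol(X△Y) ≤ CD.

(c) If X and Y have reach at least τ, then min{d_H(X,Y), τ} ≤ CD.

If X and Y are simplicial complexes with n vertices in total, then

vol(X△Y) ≤ 2ω n^d min{E_∞, 2P_∞},

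where ω is the volume of the unit (d−1)-ball.

**Theorem B (one tame shape).** For every tame family 𝓕 there is a constant C with the following property. Let X ∈ 𝓕, let Y be **any** shape, and write P_∞ = P_∞(X,Y).

(a) X△Y contains no ball of radius greater than C·P_∞.

(b) If X and Y have reach at least τ, then min{d_H(X,Y), τ} ≤ C·P_∞. If also d_H(X,Y) < τ, then

P_∞ ≤ d_H(X,Y) ≤ C·P_∞.

(c) If X is a simplicial complex, every point of X is within C_X·P_∞ of Y, where C_X depends only on X.

(d) If P_∞ = 0, then Y = X.

When X is a complex with n vertices, one can take C = 336 d n^{d+1}.

Theorem B follows from an inversion formula that remains exact when the data are perturbed.

**Theorem C (robust inversion).** For every tame family 𝓕 there are integers n and K with the following property. Let X ∈ 𝓕, x ∈ ℝ^d, ε > 0 and η = 24dnε. Then there is a set R ⊂ ℝ, with 0 ∈ R and |R| ≤ K, such that

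$$\sum_q(-1)^q\,\operatorname{rank}\big[H^q(Y\cap B(x,t))\to H^q(Y\cap B(x,s))\big]=\chi(X\cap B(x,s)) \tag{1}$$

for every shape Y with P_∞(X,Y) < ε and all 0 < s < t with t − s ≥ η and dist([s,t],R) > 3η. All the ranks in (1) are finite. For a simplicial complex, n can be taken to be the number of vertices, and K = n^d + 1.

**Theorem D (sharpness).**

(i) The exponents 1 and 1/d in Theorem A cannot be increased.

(ii) The constants must depend on the family. There are planar complexes with O(n) vertices whose symmetric difference is a fixed set of positive area and for which P_∞ ≤ 2π/n.

(iii) There are a graph X ⊂ ℝ³ and complexes Y_δ with 16 vertices such that P_∞(X,Y_δ) ≤ δ and d_H(X,Y_δ) ≥ 1 for all small δ > 0.

By (iii), the reach hypothesis cannot be dropped, and X and Y cannot be exchanged in Theorem B(c). We do not determine the optimal growth of the constants in n.

### 1.4 Method

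Our method resembles the detector of Frosini and Landi [FL]. They form a signed sum of four persistent Betti numbers at the corners of a small rectangle. Distant features cancel, so the sum is 0 if the curve misses the rectangle and 1 if it crosses it suitably.

We form a signed sum of persistent Betti numbers over the half-spaces tangent to a ball, with signs from Euler integration as in [Sch]. The obstacle is that Euler characteristics are not continuous under interleavings; see [Ber]. We therefore omit the directions in which the tangent hyperplane is close to a critical level of X. The omitted directions contribute only short-lived classes as the radius varies. For most radii, the remaining sum computes the persistent Euler characteristic of the part of Y in the ball.

## 2. Preliminaries

### 2.1 Conventions and standard tools

A *module* on an interval consists of vector spaces M(s) and compatible maps M(t) → M(s) for s ≤ t. It is *constant* if all these maps are isomorphisms. An ε-interleaving consists of morphisms M(t+ε) → N(t) and N(t+ε) → M(t) whose composites are the structure maps. Factoring the structure maps gives:

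**(F1)** Two ε-interleaved modules that are both constant on [t−ε, t+ε] have the same dimension at t.

For tame sets, χ is the additive Euler characteristic and ∫ dχ is Euler integration. We use cell decomposition, triangulation and Hardt's triviality theorem [vdD]. In particular, a continuous definable real function is a trivial fibration over every interval avoiding a certain finite set of values. The number of these values is bounded in definable families.

We also use the quasiconvex decomposition with parameters [KP, §1]. It says that a definable family of sets can be partitioned into finitely many definable families such that, in each fibre of each piece, any two points v,w are joined by a path of length at most L|v−w|. The constant L ≥ 1 is uniform.

From sheaf theory [KS] we use proper base change, the Leray spectral sequence, and the long exact sequence in compactly supported cohomology H_c. Local systems have finite rank, which may vary between components. Two consequences will be needed.

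**(F2)** If F is locally compact and 𝓛 is a local system on F × [0,1), then H_c^*(F × [0,1); 𝓛) = 0. To see this, project to F and use H_c^*([0,1)) = 0.

**(F3)** If W is tame and locally closed, then H_c^*(W;𝓛) is finite-dimensional, with Euler characteristic ∫_W rank 𝓛 dχ. To see this, triangulate W and filter by dimension.

### 2.2 Sheets

A *system of sheets* for X is a list of continuous definable functions h_1 ≤ … ≤ h_n on S such that H^*(X(v,t)) → H^*(X(v,s)) is an isomorphism whenever (s,t] contains no h_j(v). We set h_0 = −∞ and h_{n+1} = +∞.

If X is a simplicial complex with vertices in a finite set V, the sorted heights z·v (z ∈ V) form a system of sheets. They are 1-Lipschitz when V lies in the unit ball.

**Lemma 1.** The members of a tame family have uniformly definable systems of n sheets, which are L-Lipschitz and take values in [−1,1]. Here n and L depend only on the family.

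*Proof.* By Hardt's theorem and the continuity of Čech cohomology, the barcode of X in direction v is finite and consists of intervals closed on the left and open on the right. Let A_X(v) ⊂ [−1,1] be the set of finite endpoints, over all degrees.

Hardt's theorem for the pairs (X(v,t), X(v,s)) shows that the ranks of the structure maps are definable in (X,v,s,t). Hence A_X(v) is definable in (X,v). Partition the set of pairs (X,v) into finitely many definable pieces, on each of which

A_X(v) = {f_1 < … < f_m}

with the f_i continuous. Refine the partition so that, for each X, the fibre of each piece is quasiconvex with constant L.

Fix one such fibre. The modules in directions v and w are |v−w|-interleaved. By stability, once w is close enough to v, every endpoint for v is within |v−w| of an endpoint for w. Since the f_i are continuous and distinct, |f_i(v) − f_i(w)| ≤ |v−w| for all w in the fibre close enough to v.

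Thus f_i is 1-Lipschitz along paths in the fibre, and so L-Lipschitz on it. Extend it to S by v ↦ inf_w (f_i(w) + L|v−w|) and truncate to [−1,1]. Collect these functions over all pieces, using a constant function when a fibre is empty, and sort them. ∎

On the open set {h_j < h_{j+1}}, the number

β_{j,q}(v) = dim H^q(X(v,t)),  h_j(v) ≤ t < h_{j+1}(v),

does not depend on t. By (F1), it is locally constant in v.

### 2.3 Regular intervals of radii

Fix a centre x ∈ ℝ^d and a margin δ ≥ 0. Put g_j(v) = h_j(v) − x·v. For 0 ≤ j ≤ n define

a_j = g_j + δ,  b_j = g_{j+1} − δ,

Ω_j = {v : a_j(v) < b_j(v)},  W_j(s) = {v : a_j(v) ≤ s < b_j(v)}.

For s ≤ t, the set W_j(s) ∩ W_j(t) is closed in W_j(t) and open in W_j(s). Restriction followed by extension by zero gives a sheaf morphism

$$k_{W_j(t)}\longrightarrow k_{W_j(s)}. \tag{2}$$

It is the identity on stalks over the intersection and zero elsewhere. These morphisms compose correctly. So s ↦ H_c^p(W_j(s);𝓛) is a module for every local system 𝓛 on Ω_j.

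Call an interval J *regular* if

- **(R1)** all these modules, for all j, p and 𝓛, are constant on J;
- **(R2)** s ↦ H^*(X∩B(x,s)) is constant on J.

**Lemma 2.** For a tame family with uniformly definable sheets there is K with the following property. For all X, x and δ there is a set R, with 0 ∈ R and |R| ≤ K, such that every compact interval J ⊂ (0,∞) with dist(J,R) > δ is regular.

If X is a complex and the sheets are the sorted heights of an n-point set V containing its vertices, one can take

$$R=\{0\}\cup\{\operatorname{dist}(x,\operatorname{conv}T):\ \emptyset\ne T\subset V,\ |T|\le d\}. \tag{3}$$

This set has at most n^d nonzero elements.

*Proof.* We drop the index j from a, b, Ω and W.

**General case.** Put into R the number 0 and the exceptional values, in Hardt's theorem, of the following functions: each finite a or b on its set Ω, and the distance to x on X. Then (R2) holds.

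Let A(s) = Ω ∩ {a ≤ s} and A′(s) = Ω ∩ {b ≤ s}, so that W(s) = A(s) ∖ A′(s). For s < t in J, each of A(t) ∖ A(s) and A′(t) ∖ A′(s) is empty or is a product with (s,t]. By (F2), the modules H_c^*(A(s);𝓛) and H_c^*(A′(s);𝓛) are constant on J. The five lemma gives (R1).

**Complexes.** Translate x to 0. The nerve of the cover of X∩B(0,s) by the convex sets σ∩B(0,s), with σ a simplex of X, does not change for s ∈ J. This gives (R2).

Let J′ ⊂ (0,∞) be the closed δ-neighbourhood of J. For v ∈ S let V_v = {z ∈ V : z·v ∈ J′}. We claim that the convex hull of the projection of V_v to v^⊥ does not contain 0.

Otherwise Carathéodory's theorem gives T ⊂ V_v with |T| ≤ d and a point λv ∈ conv T. Every point of conv T has height in J′. Therefore

min J′ ≤ dist(0, conv T) ≤ λ ≤ max J′,

contradicting J′ ∩ R = ∅.

By separation, there is a tangent vector u at v with z·u < 0 for all z ∈ V_v. Since V_w ⊂ V_v for w near v, a partition of unity gives a smooth vector field u on S and a constant c > 0 such that

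z·u(v) ≤ −c whenever z ∈ V and z·v ∈ J′.

Let ψ_θ be its flow. Call a closed set A *absorbing* if ψ_θ(A) ⊂ int A for all θ > 0. The sets {v : z·v ≤ r}, for r ∈ J′, are absorbing. So are their finite unions and intersections, which include {a ≤ s} and {b ≤ s} for s ∈ J.

For s < t in J, consider

W(t) ∖ W(s) = {a ≤ t} ∖ ({a ≤ s} ∪ {b ≤ t}),

W(s) ∖ W(t) = ({a ≤ s} ∩ {b ≤ t}) ∖ {b ≤ s}.

Each has the form O = A ∖ A′ with A and A′ absorbing. At each point of O some height z·v lies in J′, so orbits spend bounded time in O.

Hence the orbit of w ∈ O enters A at a finite time θ_A(w) ≤ 0, and enters A′ at a finite time θ_{A′}(w) > 0. Entry times are continuous, because {θ_A ≤ θ} = ψ_θ^{-1}(A) is closed and {θ_A < θ} = ψ_θ^{-1}(int A) is open. Rescaling time along orbits gives

O ≅ (O ∩ {θ_A = 0}) × [0,1).

By (F2), both maps in

H_c^*(W(t);𝓛) → H_c^*(W(s)∩W(t);𝓛) → H_c^*(W(s);𝓛)

are isomorphisms. This is (R1). ∎

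## 3. Proof of Theorem A

If χ(X) ≠ χ(Y), then D = ∞. So assume χ(X) = χ(Y).

Merge and sort the sheets of X and Y to obtain a common system h_1,…,h_n. For complexes, use the heights of all the vertices. Take δ = 0. For v ∈ Ω_j let

m_j(v) = χ(X(v,t)) − χ(Y(v,t)),  h_j(v) ≤ t < h_{j+1}(v).

Each m_j is locally constant, and m_0 = m_n = 0. Define

ℓ = sup{h_{j+1}(v) − h_j(v) : v ∈ Ω_j, m_j(v) ≠ 0} ≤ 2,

with sup ∅ = 0.

**Bounding ℓ.** Suppose m_j(v) ≠ 0 and the gap at v has length λ. Then E_v ≥ λ, and P_v ≥ λ/2 by (F1). On the cap |w−v| ≤ λ/(4L), the gap has length at least λ/2 and m_j(w) = m_j(v). Consequently

$$\ell\le\min\{E_\infty,2P_\infty\},\qquad \ell^d\le C\min\{E_1,P_1\}. \tag{4}$$

It therefore suffices to prove the estimates with ℓ in place of D.

**(a)** For r > 0, the set {v ∈ S : (y−x)·v ≤ r} is the whole sphere if y ∈ B(x,r), and is a closed cap otherwise. Fubini's theorem for Euler integration gives

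$$\int_S\chi\big(X(v,x\cdot v+r)\big)\,d\chi(v)=\chi(X)+(-1)^{d-1}\chi(X\cap B(x,r)).$$

Subtract the same identity for Y:

$$\chi(X\cap B(x,r))-\chi(Y\cap B(x,r))=(-1)^{d-1}\sum_j\sum_{m\ne0}m\,\chi\big(W_j(r)\cap\{m_j=m\}\big). \tag{5}$$

Suppose r lies in a regular interval [s,t] of length greater than ℓ. Fix j and m ≠ 0. Let 𝓛 be the local system on Ω_j that is constant of rank one on {m_j = m} and zero elsewhere.

By the definition of ℓ, the set W_j(s) ∩ W_j(t) does not meet {m_j = m}. So the map

H_c^*(W_j(t);𝓛) → H_c^*(W_j(s);𝓛)

is zero. By (R1) it is also an isomorphism. The module therefore vanishes on [s,t], and every term in (5) is zero.

It follows that the radii in (a) lie in R or in components of (0,∞) ∖ R of length at most ℓ. Their measure is at most Kℓ.

**(b)** If B(x,ρ) ⊂ X△Y, then by connectedness the ball lies in one shape and misses the other. Part (a) gives ρ ≤ Kℓ. Hence X△Y lies within distance Kℓ of its own boundary.

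These boundaries form a bounded definable family of sets of dimension less than d. For ρ ≤ 1, the ρ-neighbourhoods of such sets have volume at most Cρ, uniformly in the family [YC, Ch. 5]. This proves (b), the case Kℓ > 1 being trivial.

For complexes use (3). If x is farther than ℓ from every conv T, the two Euler characteristics in (a) agree for all small r, so x ∉ X△Y. Each conv T lies in a hyperplane. Thus X△Y is covered by n^d slabs of width 2ℓ inside the unit ball. With (4), this gives the explicit bound.

**(c)** If X has reach at least τ, then X∩B(x,r) is contractible for x ∈ X and 0 < r < τ [Fed, 4.15]. So the two Euler characteristics differ for 0 < r < min{dist(x,Y), τ}. Apply (a), and then exchange X and Y. ∎

**Remark (discretized data).** Suppose the two ECTs agree on a γ-net of S × [−2,2], with γ < 1/2. Then χ(X) = χ(Y), and the cap argument gives ℓ ≤ 4Lγ. So (a)–(c) hold with γ in place of D.

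## 4. Modules that are constant up to short-lived classes

Work on a compact interval J = [α,β]. To *shrink J by η* is to replace it by [α+η, β−η].

A module is *η-trivial* if M(t) → M(s) vanishes whenever t − s ≥ η. It is *η-flat* if it is the direct sum of a finite-dimensional constant module and an η-trivial module.

Write rk M for the dimension of the constant summand. It equals the rank of any structure map with t − s ≥ η. We use these notions only on intervals of length at least η.

**Lemma 3.**

1. If all structure maps with t − s ≥ η have the same finite rank, then M is η-flat.
2. An extension of an η-flat module by an η′-flat module is (η+η′)-flat, and rk is additive.
3. After shrinking J by η, a morphism of η-flat modules is the direct sum of a morphism of the constant summands and a morphism of the trivial summands. In particular, its kernel and cokernel are η-flat.
4. Consider a convergent spectral sequence of modules. Suppose a page E_r, r ≥ 1, has finitely many nonzero terms, all η-flat and lying in m consecutive columns. After shrinking J by mη, the abutment is mη-flat. The alternating sum of rk is the same for the abutment as for E_r.

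*Proof.* (1) Choose a complement U to the kernel of M(β) → M(α), and a left inverse M(α) → U of the injection U → M(α). These split off the constant module U. Ranks add under direct sums, so the other summand is η-trivial.

(2) For a constant module U we have Hom(U,M) = Hom_k(U,M(β)) and Hom(M,U) = Hom_k(M(α),U). So constant modules are projective and injective. Both constant summands therefore split off the extension. What remains is an extension of trivial modules, which is (η+η′)-trivial.

(3) A morphism from a constant module to an η-trivial module vanishes at s ≤ β−η, by comparison with s+η. A morphism in the other direction vanishes at s ≥ α+η, by comparison with s−η.

(4) By (3), after shrinking by η the next page is η-flat with the same alternating sum. At most m−1 pages have nonzero differentials. The abutment has a filtration with at most m graded pieces, so (2) applies. ∎

## 5. Proof of Theorem C

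Take the n sheets of X, set δ = 2ε, and let R be given by Lemma 2. Translate both shapes by −x. This preserves P_∞, and the sheets become the functions g_j.

Write [s_0,t_0] for the interval in the theorem. Then

J = [s_0 − 2η, t_0 + 2η]

lies in (0,∞) and is at distance greater than η > δ from R. So J is regular.

Let

Z(s) = {(y,v) ∈ Y × S : y·v ≤ s}.

Let F_s^q be the q-th direct image of the constant sheaf under the projection Z(s) → S. By proper base change, its stalk at v is H^q(Y(v,s)). It vanishes for q ≥ d, since Y(v,s) is a compact subset of ℝ^d.

The same construction gives a sheaf F_σ^q when s is replaced by a continuous function σ(v). There are restriction morphisms F_σ^q → F_{σ′}^q wherever σ′ ≤ σ. Put

L_σ^q = image(F_{σ+ε}^q → F_{σ−ε}^q).

### Step 1. Between the sheets, the persistent cohomology of Y is a local system

Choose ε′ with P_∞ < ε′ < ε and set μ = ε − ε′. Fix j and q. Suppose that

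a_j(v) ≤ t ≤ t′ < b_j(v),  |u − (t−ε)| < μ,  |u′ − (t′+ε)| < μ.

We claim that

$$\operatorname{rank}\big[H^q(Y(v,u'))\to H^q(Y(v,u))\big]=\beta_{j,q}(v). \tag{6}$$

Since u < t−ε′ and u′ > t+ε′, the map factors through H^q(X(v,t)). This gives the upper bound. Also g_j(v) < u−ε′ and u′+ε′ < g_{j+1}(v). So

H^q(X(v,u′+ε′)) → H^q(X(v,u−ε′))

is an isomorphism, and it factors through the map in (6). This gives the lower bound.

Suppose j ≥ 1, and put 𝓛 = L_{a_j}^q on Ω_j. By (6), its stalk at v has dimension β_{j,q}(v). We show that it is a local system.

Fix v_0 ∈ Ω_j and let

Y^± = Y(v_0, a_j(v_0) ± (ε + μ/2)).

For v near v_0 we have

Y^− ⊂ Y(v, a_j(v)−ε) ⊂ Y(v, a_j(v)+ε) ⊂ Y^+.

These inclusions give sheaf morphisms near v_0,

H^q(Y^+) → F_{a_j+ε}^q → F_{a_j−ε}^q → H^q(Y^−),

where the outer terms are constant sheaves. By (6), there is a subspace U ⊂ H^q(Y^+) of dimension β_{j,q}(v_0) that injects into H^q(Y^−). The morphism from the constant sheaf U to 𝓛 is then injective on stalks. Since β_{j,q} is locally constant, it is an isomorphism near v_0.

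On W_j(s), the restriction L_s^q → 𝓛 is an isomorphism. Indeed, by (6), its source, target and image all have stalks of dimension β_{j,q}(v). These isomorphisms are compatible with restriction in s.

For j = 0, the set X(v,s) is empty when v ∈ W_0(s). So L_s^q vanishes on W_0(s), and we take 𝓛 = 0.

### Step 2. The contribution of the gaps

Using (2) and the restriction morphisms, define modules

M(s) = H_c^p(W_j(s); F_s^q),  N(s) = H_c^p(W_j(s); L_s^q).

By Step 1, N is isomorphic to the module H_c^p(W_j(s);𝓛). By (R1) and (F3), it is constant and finite-dimensional on J.

The morphisms F_{s+ε}^q → L_s^q → F_{s−ε}^q, tensored with the morphisms (2), give an ε-interleaving

M(s+ε) → N(s) → M(s−ε).

Let s,t lie in J shrunk by ε, with t − s ≥ 2ε. The map M(t) → M(s) factors through N. The isomorphism N(t+ε) → N(s−ε) factors through M(t) → M(s). So this map has rank dim N.

By Lemma 3(1), M is 2ε-flat on the shrunk interval, with rk M = dim N. By (F3), the alternating sum of these ranks over p is

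∫_{W_j(s_0)} β_{j,q} dχ.

### Step 3. The remaining directions

For 1 ≤ j ≤ n define

c_{2j} = g_j + 2ε,  c_{2j−1} = max{g_j − 2ε, g_{j−1} + 2ε},

and set c_0 = −∞ and c_{2n+1} = +∞. Then c_0 ≤ c_1 ≤ … ≤ c_{2n+1}. The sets

T_i(s) = {v : c_i(v) ≤ s < c_{i+1}(v)},  0 ≤ i ≤ 2n,

partition S, and T_{2j}(s) = W_j(s).

For odd i we have c_{i+1} − c_i ≤ 4ε. So T_i(s) ∩ T_i(t) = ∅ when t − s ≥ 4ε. The module H_c^p(T_i(s);F_s^q) is therefore 4ε-trivial, whatever the topology of Y.

Filter F_s^q by its restrictions to the open sets {c_i > s}, extended by zero. For s ≤ t, the morphism F_t^q → F_s^q respects these filtrations. We obtain a spectral sequence of modules with 2n+1 columns, converging to H^*(S;F_s^q). Its first page consists of the modules H_c^*(T_i(s);F_s^q), all of which are 4ε-flat.

By Lemma 3(4), after a further shrinking by η_1 = 4(2n+1)ε, the modules H^p(S;F_s^q) are η_1-flat.

Now apply Lemma 3(4) to the Leray spectral sequence

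H^p(S;F_s^q) ⇒ H^{p+q}(Z(s)),

which has d columns. After a further shrinking by η_2 = dη_1, the modules H^i(Z(s)) are η_2-flat, and

$$\sum_i(-1)^i\operatorname{rk}H^i(Z(\cdot))=\Phi,\qquad \Phi:=\sum_{j,q}(-1)^q\int_{W_j(s_0)}\beta_{j,q}\,d\chi. \tag{7}$$

By (6), Φ is a finite signed sum of persistent Betti numbers of Y. By its definition, it does not depend on Y.

### Step 4. Localization to the ball

Project Z(s) to Y, where s > 0. The fibre is S over Y∩B(0,s) and a closed cap elsewhere. Compare this projection with Y × S → Y. Its only nonzero direct images are k_Y in degree 0 and k_{Y∩B(0,s)} in degree d−1. Hence there is an exact sequence, natural in s,

… → H^i(Y) → H^i(Z(s)) → H^{i−d+1}(Y∩B(0,s)) → H^{i+1}(Y) → ….

Since P_∞ is finite, H^*(Y) ≅ H^*(X). So the terms H^i(Y) are finite-dimensional constant modules.

Shrink once more by η_2. By Lemma 3(2) and (3), the modules H^q(Y∩B(0,s)) are 2η_2-flat, and (7) becomes

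$$\Phi=\chi(X)+(-1)^{d-1}\sum_q(-1)^q\operatorname{rk}H^q(Y\cap B(0,\cdot)). \tag{8}$$

We have η_1 ≤ 12nε and 2η_2 ≤ η. The total shrinking is ε + η_1 + 2η_2 ≤ 2η. So (8) holds on [s_0,t_0], and each rk in it is the rank of the structure map from t_0 to s_0.

The whole argument also applies with X in place of Y, with the same Φ. By (R2), the sum in (8) is then χ(X∩B(0,s_0)). Comparing the two instances of (8) proves (1). ∎

## 6. Proof of Theorem B

Let n and K be as in Theorem C and put C = 168dnK. For a complex, C ≤ 336 d n^{d+1}.

**Lemma 4.** Suppose that one of X∩B(x,r) and Y∩B(x,r) is empty for all 0 < r < ρ, and the other is contractible for all 0 < r < ρ. Then ρ ≤ C·P_∞.

*Proof.* Let ε > P_∞ and suppose ρ > Cε = 7Kη. Some component of (0,ρ) ∖ R has length greater than 7η. It contains an interval [s,t] of length η at distance greater than 3η from R. One side of (1) is then 0 and the other is 1, a contradiction. ∎

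**(a)** A ball in X△Y lies in one shape and misses the other. Apply Lemma 4.

**(b)** The first assertion follows from Lemma 4 and the contractibility statement used for Theorem A(c).

The reverse inequality is a controlled-homotopy argument of the kind used in [ACM]. Let δ = d_H(X,Y) < τ. The nearest-point projections π_Y: X → Y and π_X: Y → X are continuous and move points by at most δ. The homotopy

(y,λ) ↦ π_X((1−λ)y + λπ_Y(y))

joins the identity of X to π_Xπ_Y and moves points by at most 2δ. The same holds with X and Y exchanged. So the projections induce a δ-interleaving in every direction.

**(c)** Choose τ_0 > 0 smaller than the distance between any two disjoint simplices of X. Since the simplices are finitely many polytopes, there is Λ such that

dist(z, σ∩σ′) ≤ Λ dist(z,σ′)

whenever z ∈ σ and σ∩σ′ ≠ ∅.

Let y ∈ X and C·P_∞ < ρ < τ_0. Start with z = y, and let σ be the smallest simplex containing z. Suppose some simplex σ′ meets B(z,ρ) but does not contain z. Then σ∩σ′ is a nonempty proper face of σ. Move z to the nearest point of that face, a distance of at most Λρ, and repeat.

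After at most d moves, every simplex meeting B(z,ρ) contains z. So X∩B(z,r) is star-shaped for all r ≤ ρ. By Lemma 4, Y meets B(z,ρ), and therefore dist(y,Y) ≤ (dΛ+1)ρ. Letting ρ decrease to C·P_∞ proves (c) when C·P_∞ < τ_0.

In general, the degree-zero interleavings show that the minimum heights of X and Y differ by at most P_∞ in every direction. So Y lies within P_∞ of conv X, and dist(y,Y) ≤ diam X + P_∞. This proves (c) when C·P_∞ ≥ τ_0.

**(d)** Fix x and apply Theorem C along a sequence ε → 0. Pass to a subsequence along which the sets R, each with at most K points, converge to a finite subset of [−∞,∞]. Choose r_0 > 0 so that (0,r_0) misses this limit. Then (1) holds, with finite ranks, for all 0 < s < t < r_0.

Fix t and let s decrease to 0. By continuity of Čech cohomology, the ranks stabilize at those of

H^q(Y∩B(x,t)) → H^q(Y∩{x}).

Their alternating sum is 1 if x ∈ Y and 0 otherwise. By local conic structure, χ(X∩B(x,s)) is, for small s, 1 if x ∈ X and 0 otherwise. Hence X = Y. ∎

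## 7. Proof of Theorem D

**(i)** Let X be a cube in the open unit ball. Let Y_δ be the convex hull of X and a point at height δ above the centre of a facet. Both sets have infinite reach. We have d_H = δ, and vol(X△Y_δ) is a positive constant times δ.

A convex set has one bar in each direction, starting at its minimum height. The minimum heights of X and Y_δ differ by at most δ, and they agree outside a cap of directions of radius O(δ). So P_∞ = E_∞ ≤ δ and P_1 = E_1 = O(δ^d).

**(ii)** Let V be the vertex set of a regular n-gon on the unit circle. Let Q and Q′ be fixed disjoint squares in the open unit disc. Put X = V ∪ Q and Y = V ∪ Q′, so that X△Y = Q ∪ Q′.

All bars are infinite and of degree zero. In each direction, the heights of V cut [−1,1] into intervals of length at most 2π/n. Each list of birth times consists of these heights and one more number in [−1,1]. Matching the two lists in increasing order moves each entry by at most 2π/n.

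**(iii)** In the horizontal coordinate plane of ℝ³, let Γ be the boundary of [−3,3] × [−1,1]. Let X be the union of Γ and the four diagonals of the squares [−3,−1] × [−1,1] and [1,3] × [−1,1]. Two diagonals cross at each of the points p_± = (±2,0,0). Let I be the segment from p_− to p_+.

Construct Y_δ from X in two steps.

1. At each p_±, lift the midpoint of one diagonal to height δ. That diagonal becomes a two-segment path passing over the other.
2. Add the tube [−2,2] × ∂T, where T is the triangle with vertices (0,0) and (±δ/2, −δ/2) in the last two coordinates.

The tube contains I and meets the rest of Y_δ only at p_±. The set Y_δ has a triangulation with 16 vertices. It contains the origin, which is at distance 1 from X.

Let f: Y_δ → ℝ³ lower the lifted diagonals, collapse the tube onto I, and fix everything else. It moves points by at most δ. So the filtrations of Y_δ by y·v and by f(y)·v are δ-interleaved. It remains to show that the second filtration has the same barcode as the height filtration of X.

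Let H be a closed half-space. In both X∩H and f^{-1}(H), every point can be joined to Γ by a path along which the filtering function does not increase. The set Γ∩H is connected or empty. So X∩H and f^{-1}(H) are both connected or both empty.

The set X∩H is a subgraph of X. The set f^{-1}(H) consists of a subgraph of the graph formed by Γ, the separated diagonals and I, with (I∩H) × ∂T attached along I∩H. In both cases, first homology injects into that of the whole space and higher homology vanishes. Thus all bars are infinite, and it suffices to compare Euler characteristics.

Let ν be the number of the points p_± lying in H. We pass from X∩H to f^{-1}(H) in three operations:

- separating the diagonals changes χ by ν;
- attaching I∩H changes χ by χ(I∩H) − ν;
- replacing I∩H by (I∩H) × ∂T changes χ by −χ(I∩H).

The total change is zero. So the barcodes agree, and P_∞(X,Y_δ) ≤ δ. ∎
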